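\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Shi}{\mathcal{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\bS}{\bar S}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\grad}{grad}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
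\newtheorem{lem}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thrm]{Definition}
\newtheorem{rmk}[thrm]{Remark}

\title{The dual-partition formula and the shift isomorphism\\
for all ideals of an affine root system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ideal-Shi arrangements come from special ideals of an untwisted affine
root system. The arrangements of the other ideals need not be free. We prove
a dual-partition formula for every finite ideal, in the form of an exact
sequence of logarithmic modules. Its multiplicities may be negative, and its
only correction term comes from a subarrangement of the finite Weyl
arrangement. We also prove that these modules are periodic, with period the
Coxeter number, and that complementary ideals have dual modules. As an
application we obtain a minimal free resolution of the logarithmic
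derivations or forms of every term in the height filtration of an affine Weyl
arrangement. The proofs are case-free and use Kostant's cyclic element in the
loop algebra.
\end{abstract}

\section{Introduction}

Fix a reduced irreducible crystallographic root system $\Phi$, viewed as a set
of linear forms on an $\ell$-dimensional complex vector space $\h$. Write
$\alpha_1,\dots,\alpha_\ell$ for its simple roots, $\Phi^+$ for its positive
roots, $\tilde\alpha$ for the highest root, $h$ for the Coxeter number and
$m_1\le\dots\le m_\ell$ for the exponents. A subset $\Sigma\subseteq\Phi^+$
gives the arrangement $\A(\Sigma)=\{\ker\alpha\mid\alpha\in\Sigma\}$ in $\h$.

Put $V=\h\oplus\C$ and call the new coordinate $z$. The coordinate rings of
$\h$ and $V$ are $\bS$ and $S=\bS[z]$. An \textbf{affine root} is a linear form
$\beta=\alpha+jz$ with $\alpha\in\Phi$ and $j\in\Z$. Its kernel in $V$ is
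$H_\beta$, and $H_z=\{z=0\}$. Set $\alpha_0=z-\tilde\alpha$. We write
$\beta\le\gamma$ when $\gamma-\beta\in\sum_{i=0}^\ell\Z_{\ge0}\alpha_i$, and we
define $\Ht(\sum_{i=0}^\ell c_i\alpha_i)=\sum_i c_i$. Thus $\Ht z=h$. By an
\textbf{ideal} we mean a finite lower subset of the poset of positive affine
roots.

Let $R_k$ be the set of affine roots $\beta$ with $0<\beta<kz$, and put
\[
P=R_1=\Phi^+\cup(z-\Phi^+).
\]
Then $|R_k|=kh\ell$. Every ideal has the form $R_k\cup(kz+J)$ for some $k\ge0$
and some ideal $J\subseteq P$.

\begin{defi}
For an ideal $J\subseteq P$, put
\begin{align*}
\Shi^k_{+J}&=\{H_z\}\cup\{H_\beta\mid\beta\in R_k\cup(kz+J)\}&&(k\ge0),\\
\Shi^k_{-J}&=\{H_z\}\cup\{H_\beta\mid\beta\in R_k\setminus(kz-J)\}&&(k\ge1).
\end{align*}
\end{defi}

For $J=\emptyset$ we get the cone $\Shi^k$ of the extended Shi arrangement. For
$J\subseteq\Phi^+$ we get the ideal-Shi arrangements of Abe and Terao
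\cite{AT}, who proved that they are free and that their exponents are given by
a dual partition. Our subject is an arbitrary $J$. The set
$J^*=\{z-\beta\mid\beta\in P\setminus J\}$ is again an ideal, and
\begin{equation}\label{both}
\Shi^k_{+J}=\Shi^{k+1}_{-J^*}.
\end{equation}
Hence each of the two families consists of the arrangements of all ideals.

We denote by $D(\A)$ the module of logarithmic derivations, by $D_0(\A)$ its
submodule of derivations killing $z$, and by $M^*$ the dual of a module $M$
(see \S2). Define
\[
O_J=\{\alpha\in\Phi^+\mid\alpha\in J\text{ and }z-\alpha\in J\},\qquad
\E_J=\frac{D(\A(\Phi^+\setminus O_J))}{D(\A(\Phi^+))}.
\]
We regard $\E_J$ as an $S$-module killed by $z$. It vanishes exactly when
$O_J=\emptyset$. Our main result is the following.

\begin{thrm}\label{main}
Let $J\subseteq P$ be an ideal. Let $M$ be either
$D_0(\Shi^k_{+J})^*(-kh)$ with $k\ge0$, or $D_0(\Shi^k_{-J})(kh)$ with
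$k\ge1$. There is an exact sequence of graded $S$-modules
\[
0\to\bigoplus_{\beta\in J}S(\Ht\beta-1)\to
S^\ell\oplus\bigoplus_{\beta\in J}S(\Ht\beta)\to M\to\E_J(h)\to0 .
\]
In particular, $M$ has projective dimension at most one if $O_J=\emptyset$.
\end{thrm}

By (\ref{both}), the theorem describes both $D_0$ and its dual for every ideal.
To see the dual partition in it, put $f_0=\ell$ and let $f_j$ be the number of
roots of height $j\ge1$ in $J$. Then
\begin{equation}\label{hilb}
\Hilb(M,q)=\frac{\sum_{j\ge0}(f_j-f_{j+1})\,q^{-j}}{(1-q)^{\ell+1}}
+q^{-h}\Hilb(\E_J,q).
\end{equation}
When $J\subseteq\Phi^+$, the second term is zero and $f_j-f_{j+1}$ is the
multiplicity of $j$ in the dual partition. In general $f_j-f_{j+1}$ may be
negative. For example, let $\Phi=A_3$ and
$J=\{\alpha_0,\dots,\alpha_3,\alpha_1+\alpha_2,\alpha_3+\alpha_0\}$. Over the
denominator $(1-q)^4$, the two terms have numerators $-1+2q^{-1}+2q^{-2}$ and
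$q^{-2}(1-q)^2$, whose sum is $3q^{-2}$.

The cone of the affine Weyl arrangement is filtered by height:
\[
\HH_N=\{H_z\}\cup\{H_\beta\mid 0<\Ht\beta\le N\}\qquad(N\ge0).
\]
This differs from the free filtration of \cite{AT}. Its failure to be free is
measured exactly by the exponents of $\Phi$.

\begin{thrm}\label{height}
Let $0\le m<h/2$. Let $M$ be either $D_0(\HH_{kh+m})^*(-kh)$ with $k\ge0$, or
$D_0(\HH_{kh-m-1})(kh)$ with $k\ge1$. The minimal free resolution of $M$ is
\[
0\to\bigoplus_{i:\,m_i\le m}S(m_i-1)\to
S(m)^\ell\oplus\bigoplus_{i:\,m_i\le m}S(m_i)\to M\to0 .
\]
\end{thrm}

Every $N\ge0$ equals $kh+m$ or $kh-m-1$ for some such $k$ and $m$.

Both theorems rest on the fact that $M$ depends on $J$ alone.

\begin{thrm}\label{shift}
For every ideal $J\subseteq P$ and every $k\ge1$, there are isomorphisms of
graded $S$-modules
\[
D_0(\Shi^k_{+J})\simeq D_0(\Shi^0_{+J})(-kh),\qquad
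D_0(\Shi^k_{-J})\simeq D_0(\Shi^0_{+J})^*(-kh).
\]
\end{thrm}

\begin{rmk}
The freeness of the Shi and Catalan arrangements is a theorem of Yoshinaga
\cite{Y1}, answering a conjecture in \cite{ER}. The dual-partition formula for
ideals of $\Phi^+$ is due to \cite{ABCHT}, and its extension to $k>0$ to
\cite{AT}. We use none of these results, and they follow from our argument
(Remark \ref{recover}). The free arrangements lying between a Shi arrangement
and a Catalan arrangement are studied in \cite{ATr}.

Abe and Yoshinaga \cite{AY} found shift isomorphisms for Coxeter
multiarrangements. Yoshinaga \cite{Y2} raised the problem of shift and duality
for the modules of the deformations $\{\alpha=j\mid\alpha\in\Phi^+,\ a\le j\le
b\}$; see \cite{AFV,AF} for work on their resolutions. Theorem \ref{shift}
gives such isomorphisms for all ideals in all types, whether the arrangements
are free or not. It does not settle Yoshinaga's problem, since intervals of
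Linial type are not ideals. Nor does this article decide Terao's conjecture in
characteristic zero.
\end{rmk}

In \S2 we recall the results of Saito and Kostant that we need, and transfer
them to the loop algebra. In \S3 we identify logarithmic derivations with
truncated solutions of a differential equation and deduce Theorem \ref{shift}.
Theorems \ref{main} and \ref{height} are proved in \S4. The operator in \S3 is
a deformation of the connection of Frenkel and Gross \cite{FG}. Our proof that
it has no Laurent polynomial solutions follows their use of the principal
Heisenberg subalgebra, and our gauge transformation is the classical one used
in \cite{DS}. For ideals of $\Phi^+$, a relation with regular nilpotent
elements was established in \cite{AHMMS}.

\section{Preliminaries}

For a central arrangement $\A$ in $V$ with defining forms $\alpha_H$, put
\[
D(\A)=\{\theta\in\Der S\mid\theta(\alpha_H)\in S\alpha_H\text{ for }H\in\A\}.
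\]
Arrangements in $\h$ are treated in the same way over $\bS$. We grade
derivations by the degree of their coefficients, and $M(a)_d=M_{a+d}$. If
$H_z\in\A$, then $D(\A)$ is the direct sum of the multiples of the Euler
derivation and $D_0(\A)=\{\theta\in D(\A)\mid\theta(z)=0\}$. We identify the
latter with
\[
\{\xi\in\h\otimes S\mid\alpha_H(\xi)\in S\alpha_H\text{ for }H\in\A\}.
\]
The dual of $D(\A)$ is the module of logarithmic $1$-forms. See \cite{OT} for
these facts. Let $\KK$ be the fraction field of $S$ and $\m$ the homogeneous
maximal ideal. We will often use that $S$ is the intersection of its
localizations at primes of height one.

Let $\g=\n^-\oplus\h\oplus\n^+$ be the complex simple Lie algebra with root
system $\Phi$, and $(\ ,\ )$ its Killing form. Let $p_1,\dots,p_\ell$ be
homogeneous generators of the invariant polynomials on $\g$, with
$\deg p_i=m_i+1$. Here $m_\ell=h-1$ and $1\le m_i<h-1$ for $i<\ell$. By
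Chevalley's theorem, their restrictions to $\h$ freely generate the invariants
of the Weyl group.

\begin{thrm}[Saito \cite{S}; see also {\cite[Chapter 6]{OT}}]\label{saito}
The gradients $\grad p_i|_\h$ form a basis of $D(\A(\Phi^+))$. Their
determinant is a nonzero constant multiple of
$Q=\prod_{\alpha\in\Phi^+}\alpha$.
\end{thrm}

Choose nonzero root vectors $e_i\in\g_{\alpha_i}$ for $1\le i\le\ell$, and
$e_0\in\g_{-\tilde\alpha}$.

\begin{thrm}[Kostant \cite{K1,K2}]\label{kostant}
\mbox{}

(1) The element $e_0+e_1+\dots+e_\ell$ is regular semisimple.

(2) For every $x\in\h$, the element $x+e_1+\dots+e_\ell$ is regular.

(3) If $y\in\g$ is regular, then $\grad p_1(y),\dots,\grad p_\ell(y)$ form a
basis of the centralizer of $y$.
\end{thrm}

Let $L=\g[t,t^{-1}]$. Its \textbf{weight spaces} are
$L_{\alpha+jz}=\g_\alpha t^j$ and $L_{jz}=\h t^j$. For a set $\Sigma$ of
weights, put $L_\Sigma=\bigoplus_{\beta\in\Sigma}L_\beta$. Let $L^j$ be the sum
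of the weight spaces of height $j$. Then
\[
L^{kh}=\h t^k,\qquad L^1\oplus\dots\oplus L^{h-1}=L_P .
\]
Extend the Killing form $\C[t,t^{-1}]$-bilinearly to $L$, and let
$\langle\ ,\ \rangle$ be its constant term. This invariant form pairs $L_\beta$
perfectly with $L_{-\beta}$. Put
\[
e=te_0+e_1+\dots+e_\ell\in L^1 .
\]

Let $x\in\h\otimes\bS$ be the generic element of $\h$, and set
$G_i=\grad p_i(x+e)$. This element commutes with $x+e$. Let $\rho^\vee\in\h$
satisfy $\alpha_i(\rho^\vee)=1$ for $1\le i\le\ell$. The automorphism that
multiplies $L^j$ by $s^j$ is the composite of
$\operatorname{Ad}(s^{\rho^\vee})$ and $t\mapsto s^ht$. It therefore carries
$G_i$ to $\grad p_i(x+se)$. Expanding in $s$, we get
\begin{equation}\label{G}
G_i=\sum_{j=0}^{m_i}G_{i,j},\qquad G_{i,j}\in L^j\otimes\bS_{m_i-j},
\end{equation}
where $G_{i,0}=\grad p_i(x)$ and $G_{i,m_i}=a_i:=\grad p_i(e)$. Likewise,
$p_i(x+se)$ arises from $p_i(x+e)$ by $t\mapsto s^ht$. Hence
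\begin{equation}\label{inv}
p_i(x+e)=p_i(x)\quad(i<\ell),\qquad p_\ell(x+e)=p_\ell(x)+c_0t .
\end{equation}
The constant $c_0$ is nonzero because $e|_{t=1}$ is not nilpotent.

Let $\fa=\bigoplus_j\fa^j$ be the centralizer of $e$ in $L$. Evaluation at
$t=1$ identifies $L^j$ with the part of degree $j$ in a $\Z/h$-grading of $\g$.
So Theorem \ref{kostant} gives a graded orthogonal decomposition
\begin{equation}\label{dec}
L=\fa\oplus[e,L],
\end{equation}
and shows that $a_1,\dots,a_\ell$ form a basis of
$\fa^1\oplus\dots\oplus\fa^h$. In particular $\fa^0=t^{-1}\fa^h=0$, so
$\h\subseteq[e,L]$. Since $[[e,y],a]=[e,[y,a]]$ for $a\in\fa$, and since
$h\,t\partial_t+\ad\rho^\vee$ acts on $L^j$ by $j$, we obtain
\begin{equation}\label{cong}
[\h,a]\subseteq[e,L],\qquad
t\partial_t a\equiv\frac jh\,a\pmod{[e,L]}\qquad(a\in\fa^j).
\end{equation}

\section{Proof of Theorem \ref{shift}}

Let $\w=zt\partial_t+\ad x$. This derivation of $L\otimes S$ multiplies
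$L_\beta$ by the linear form $\beta$. We study
\[
\nabla=\w+\ad e .
\]
It is skew for $\langle\ ,\ \rangle$, and $t^{-k}\nabla t^k=\nabla+kz$. For a
localization $\OO$ of $S$, put $\widehat L_\OO=\prod_{j\ge0}L^j\otimes\OO$.

\begin{lem}\label{gauge}
Let $\p$ be a prime of $S$ and $\OO=S_\p$. There is an automorphism $v$ of
$\widehat L_\OO$ such that $v-1$ strictly raises weights and
$v^{-1}\nabla v=\w+\ad n$, where every weight occurring in $n$ is positive and
belongs to $\p$.
\end{lem}

\begin{proof}
Start from $n=e$. For $y\in L^j\otimes\OO$ with $j>0$, conjugation by
$\exp(\ad y)$ replaces $n$ by $n+\w y$ plus terms of height greater than $j$.
A weight outside $\p$ is a unit of $\OO$. So we can remove the components of
$n$ with such weights, one height after another. The resulting infinite product
of automorphisms stabilizes in each height.
\end{proof}

Over $\KK$, the operator $\w$ is invertible on $L^j$ for $j>0$. Hence each
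$\xi\in\h\otimes\KK$ is the term of height zero of a unique
$X(\xi)=\sum_{j\ge0}X^j\in\widehat L_\KK$ with $\nabla X(\xi)=0$. It is given
by the recursion
\begin{equation}\label{rec}
\w X^j=-[e,X^{j-1}].
\end{equation}
Define an endomorphism $T_k$ of $\h\otimes\KK$ by $X^{kh}=(T_k\xi)t^k$. Its
entries are homogeneous of degree $-kh$.

\begin{lem}\label{poles}
Let $\p$ be a prime of height one and $\OO=S_\p$.

(1) If $\p$ contains no affine root, then $X(\xi)\in\widehat L_\OO$ for all
$\xi\in\h\otimes\OO$.

(2) Let $\p=(\gamma)$ for a positive affine root $\gamma$, and let
$0\ne e_\gamma\in L_\gamma$. There are a unit $c\in\OO$ and an element
$U=e_\gamma+(\text{terms of weight}>\gamma)$ of $\widehat L_\OO$ such that
$\nabla U=\gamma U$ and
\[
X(\xi)\equiv c\,\frac{\gamma(\xi)}{\gamma}\,U\pmod{\widehat L_\OO}
\qquad(\xi\in\h\otimes\OO).
\]

(3) For $k\ge0$, the map $T_k$ is a bijection from $D_0(\Shi^k)$ onto
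$\h\otimes S$.
\end{lem}

\begin{proof}
Apply Lemma \ref{gauge}. In case (1) we have $n\in\prod_j\h t^j\otimes\OO$, so
$[n,\xi]=0$ and $X(\xi)=v\xi$. In case (2), $\gamma$ is the only positive weight
in $\p$, so $n=ce_\gamma$ with $c\in\OO$. Then
\[
X(\xi)=v\Bigl(\xi+c\,\frac{\gamma(\xi)}{\gamma}\,e_\gamma\Bigr),
\]
and we take $U=ve_\gamma$. It remains to show that $c$ is a unit and to prove
(3).

\smallskip
\noindent\textit{Claim.} $\det T_k\ne0$.
\smallskip

Suppose that $T_k\xi=0$ with $\xi\ne0$. By (\ref{rec}), $X(\xi)$ has a last
nonzero term $X^j$. It lies in $\fa^j\otimes\KK$, so $j\ne0$. By (\ref{rec})
and (\ref{cong}),
\[
0\equiv\w X^j\equiv\frac{jz}{h}X^j\pmod{[e,L]\otimes\KK}.
\]
This contradicts (\ref{dec}) and proves the Claim.

The formulas for $X(\xi)$ show that $T_k$ has poles only along $H_\gamma$ with
$\gamma\in R_k$. These poles are simple, with residues of rank at most one.
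Thus $\bigl(\prod_{\gamma\in R_k}\gamma\bigr)\det T_k$ is a nonzero polynomial.
Its degree is $|R_k|-kh\ell=0$, so it is a constant. Therefore $T_k$ does have
a pole along $H_\gamma$ for each $\gamma\in R_k$. As $k$ is arbitrary, $c$ is
always a unit.

By (1) and (2), $T_k$ maps $D_0(\Shi^k)_\p$ into $\h\otimes\OO$. The
determinant of a basis of $D_0(\Shi^k)_\p$ is a unit times
$\prod_{\gamma\in R_k}\gamma$. So the image of this basis has unit determinant.
This holds for all $\p$ of height one, and (3) follows.
\end{proof}

Now fix an ideal $J\subseteq P$, and let $\pi_J$ be the projection onto $L_J$
along the other weight spaces. Put
\begin{align*}
F_0&=(\h\oplus L_J)\otimes S=S^\ell\oplus\bigoplus_{\beta\in J}S(-\Ht\beta),\\
F_1&=L_J\otimes S=\bigoplus_{\beta\in J}S(1-\Ht\beta),
\end{align*}
where the right-hand sides specify the gradings. For $\kappa\in\Z$, define a
map of degree zero
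\[
\Psi^\kappa_J=\pi_J\circ(\nabla+\kappa z):F_0\to F_1,
\qquad K^\kappa_J=\ker\Psi^\kappa_J .
\]
If $\beta\in J$ and $\beta-\alpha_i$ is a weight of $L$, then
$\beta-\alpha_i\in J\cup\{0\}$. Consequently:
\begin{equation}\label{trunc}
\pi_J(\nabla+\kappa z)Y\text{ depends only on the components of $Y$ in }
\h\oplus L_J .
\end{equation}
The restriction of $\Psi_J^\kappa$ to $L_J\otimes S$ is triangular, with
diagonal entries $\beta+\kappa z$. So each element of $\h\otimes\KK$ is the
$\h$-component of a unique element of $K_J^\kappa\otimes\KK$.

\begin{prop}\label{ident}
\mbox{}

(1) $D_0(\Shi^k_{+J})\simeq K_J^k(-kh)$ for $k\ge0$.

(2) $D_0(\Shi^k_{-J})\simeq(K_J^{-k})^*(-kh)$ for $k\ge1$.
\end{prop}

\begin{proof}
(1) Send $\xi$ to the component of $t^{-k}X(\xi)$ in $\h\oplus L_J$. By
(\ref{trunc}) and the invertibility of $T_k$, this is an isomorphism
$\h\otimes\KK\to K_J^k\otimes\KK$ that lowers degrees by $kh$. We show that the
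image of $\xi$ has polynomial coefficients if and only if
$\xi\in D_0(\Shi^k_{+J})$.

Let $\xi\in D_0(\Shi^k_{+J})$. By Lemma \ref{poles}, $X(\xi)$ can have a pole
only along $H_\gamma$ for a positive affine root
$\gamma\notin R_k\cup(kz+J)$, and only in weights $\ge\gamma$. No weight in
$\{kz\}\cup(kz+J)$ lies above such a $\gamma$. So the image is polynomial.

Conversely, suppose that the image is polynomial. Then $\xi\in D_0(\Shi^k)$ by
Lemma \ref{poles}(3). For $\gamma\in kz+J$, the component of weight $\gamma$ in
Lemma \ref{poles}(2) shows that $\gamma$ divides $\gamma(\xi)$.

(2) Put $D=T_kD_0(\Shi^k_{-J})$, so that $D_0(\Shi^k_{-J})\simeq D(-kh)$. The
module $D$ is reflexive, and it suffices to show that $D^*\simeq K_J^{-k}$.
Since $D\supseteq\h\otimes S$, the Killing form identifies $D^*$ with
\[
\{\zeta\in\h\otimes S\mid(\zeta,D)\subseteq S\}.
\]
Take $\zeta\in\h\otimes S$, and let $Y=\zeta+\sum_{\beta\in J}Y_\beta$ be the
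corresponding element of $K_J^{-k}\otimes\KK$. For each prime $\p$ of height
one, we prove that $(\zeta,D)\subseteq\OO=S_\p$ if and only if $Y$ has
coefficients in $\OO$.

Both conditions hold unless $\p=(\gamma)$ with $\gamma=kz-\beta$ and
$\beta\in J$. In that case take $U$ from Lemma \ref{poles}(2). Let $U'$ be its
part of height less than $kh$, and $rt^k$ its part of height $kh$. Then
\[
D_\p=T_k(\h\otimes\OO)=\h\otimes\OO+\OO\,r/\gamma .
\]
So the first condition says that $(r,\zeta)\in\gamma\OO$.

The equation $\nabla U=\gamma U$ gives $\nabla U'=\gamma U'-\beta rt^k$. The
weights of $U'$ have the form $kz-\beta'$ with $\beta'\in J$ and
$\beta'\le\beta$. Hence $\Psi_J^{-k}Y=0$ implies
\[
0=-\langle U',\nabla(t^{-k}Y)\rangle=\langle\nabla U',t^{-k}Y\rangle
=\gamma\langle U',t^{-k}Y\rangle-\beta\cdot(r,\zeta).
\]
Since $\beta$ is a unit of $\OO$, the first condition is equivalent to
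$\langle U',t^{-k}Y\rangle\in\OO$.

The only diagonal entry of $\Psi_J^{-k}$ in $\p$ is the one at $\beta$. Thus
$Y_{\beta'}$ has coefficients in $\OO$ for $\beta'<\beta$, and $Y$ has
coefficients in $\OO$ exactly when $Y_\beta$ does. Finally,
\[
\langle U',t^{-k}Y\rangle\equiv\langle e_\gamma,t^{-k}Y_\beta\rangle
\pmod\OO .
\]
So the two conditions agree.
\end{proof}

The next proposition removes the dependence on $\kappa$.

\begin{prop}\label{killed}
The image of $\Psi_J^\kappa$ contains $zF_1$ and is independent of
$\kappa\in\Z$.
\end{prop}

\begin{proof}
Let $C$ be the cokernel of $\Psi_J^\kappa$. By (\ref{trunc}) and (\ref{dec}),
the space $C/\m C=L_J/\pi_J[e,L]$ is spanned by the classes of
$\pi_Ja_1,\dots,\pi_Ja_\ell$. Put
\[
G_i'=\pi_J(t\partial_t+\kappa)G_i\in F_1 .
\]
By (\ref{G}) and (\ref{cong}), the class of $G_i'$ in $C/\m C$ equals that of
$(\kappa+m_i/h)\pi_Ja_i$. The scalar is nonzero because $0<m_i<h$. By
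Nakayama's lemma, the $G_i'$ generate $C$.

Since $G_i$ commutes with $x+e$, we have
$zG_i'=\pi_J(\nabla+\kappa z)G_i$. By (\ref{trunc}), this lies in the image of
$\Psi_J^\kappa$. Thus $zC=0$. The last assertion follows because
$\Psi_J^\kappa$ is independent of $\kappa$ modulo $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shift}]
By Proposition \ref{killed}, $K_J^\kappa$ and $K_J^0$ are the kernels of two
surjections from $F_0$ onto the same module. Schanuel's lemma gives
$K_J^\kappa\oplus F_0\simeq K_J^0\oplus F_0$. By the Krull--Schmidt theorem for
finitely generated graded modules, $K_J^\kappa\simeq K_J^0$. Now apply
Proposition \ref{ident}.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{height}}

Let $C_J$ be the cokernel of $\Psi_J^0$. It is an $\bS$-module by Proposition
\ref{killed}, and it is a quotient of $C_P$ by (\ref{trunc}). We need to
compute $\Ext^2_S(C_J,S)$. For $\alpha\in\Phi^+$, put $\q_\alpha=(\alpha,z)$.
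The only elements of $P$ in this prime are $\alpha$ and $z-\alpha$.

\begin{lem}\label{support}
$(C_J)_{\q_\alpha}\ne0$ if and only if $\alpha\in O_J$.
\end{lem}

\begin{proof}
Suppose that $\alpha\in O_J$. Apply Lemma \ref{gauge} to $\q_\alpha$. The
automorphism $v$ acts on the quotient of $\widehat L_\OO$ with weights
$J\cup\{0\}$ and preserves its part $L_J\otimes\OO$. So we may compute the
cokernel with $\w+\ad n$ in place of $\nabla$. Pass to the residue field and
project the image to $L_\alpha\oplus L_{z-\alpha}$. Only $\h$ contributes, and
it does so through the single linear form $\alpha$. The projection therefore
has dimension at most one, and $(C_J)_{\q_\alpha}\ne0$.

For the converse, define a polynomial $\Delta$ in $\ell$ variables by
\[
\Delta(p_1,\dots,p_\ell)=\det\bigl((\grad p_i,\grad p_j)\bigr)_{i,j}.
\]

\noindent\textit{Claim.} For a general $x_0\in\h$ with $\alpha(x_0)=0$, the
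derivative $\partial\Delta/\partial p_\ell$ does not vanish at
$(p_1(x_0),\dots,p_\ell(x_0))$.
\smallskip

By Theorem \ref{saito}, $\Delta$ restricts on $\h$ to a nonzero multiple of
$Q^2$. An invariant divisible by a root is divisible by its square. Hence
$\Delta$ is square-free. By Theorem \ref{kostant}(1) and (\ref{inv}),
$\Delta(0,\dots,0,c_0)\ne0$. The irreducible factors of $\Delta$ are weighted
homogeneous, so each involves $p_\ell$. None of them can therefore divide
$\partial\Delta/\partial p_\ell$. The image of $\ker\alpha$ under
$(p_1,\dots,p_\ell)$ is the zero set of one of these factors. This proves the
Claim.

Assume now that $(C_J)_{\q_\alpha}\ne0$ and $\alpha\notin O_J$. Take $x_0$ as
in the Claim, lying on no other reflecting hyperplane. Then $\Psi_J^0$ is not
surjective at the point $(x_0,0)$. So some nonzero $Y\in L_{-J}$ is orthogonal
to $[x_0+e,\h\oplus L_J]$. Since $[x_0+e,Y]\in L_{-J}\oplus\h$, it follows that
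\[
[x_0+e,Y]=0 .
\]
Let $\Gamma=\{\gamma\in J\mid Y_{-\gamma}\ne0\}$. Each maximal element of
$\Gamma$ vanishes at $(x_0,0)$, so it is $\alpha$ or $z-\alpha$. As
$\alpha\notin O_J$, there is a single maximal element $\beta$, and
$z-\beta\notin J$. If $\gamma$ and $z-\gamma$ both belonged to $\Gamma$, we
would have $z-\beta\le\gamma$, and hence $z-\beta\in J$. Thus there is no such
pair, and $(Y,Y)=0$ in $\C[t,t^{-1}]$.

Put $Z=tY\in L_P$. Then $Z(0)\in\n^+$. Moreover $Z(0)\ne0$. Otherwise $Y$ would
lie in $\n^-$, and its term of greatest height would be a nonzero nilpotent
element commuting with $e|_{t=1}$, contrary to Theorem \ref{kostant}(1).

Evaluate the $G_i$ at $x_0$. By Theorem \ref{kostant}(2),(3), they form a basis
of the centralizer of $x_0+e$ for $t$ near $0$. So $Z=\sum_iu_i(t)G_i$ for a
column vector $u\in\C[[t]]^\ell$ with $u(0)\ne0$. Let $B(t)$ be the symmetric
matrix $((G_i,G_j))$. At $t=0$ the $G_i$ lie in $\h\oplus\n^+$, which is
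orthogonal to $\n^+$. Hence $B(0)u(0)=0$. Differentiating
$u^{\mathsf T}Bu=(Z,Z)=0$ at $t=0$ gives
\[
u(0)^{\mathsf T}B'(0)u(0)=0 .
\]
In a basis beginning with $u(0)$, the first row and column of $B(t)$ are thus
divisible by $t$, and their common entry by $t^2$. So $t^2$ divides
$\det B(t)$. But (\ref{inv}) gives
\[
\det B(t)=\Delta\bigl(p_1(x_0),\dots,p_{\ell-1}(x_0),\,p_\ell(x_0)+c_0t\bigr),
\]
which has a simple zero at $t=0$ by the Claim. This is a contradiction.
\end{proof}

\begin{lem}\label{ext}
We have $\Ext^i_S(C_J,S)=0$ for $i<2$, and $\Ext^2_S(C_J,S)\simeq\E_J(h)$.
\end{lem}

\begin{proof}
We begin with $J=P$. Let $\widetilde C$ be the cokernel of
\[
\ad(x+e):(\h\oplus L_P)\otimes\bS\to(L_P\oplus\h t)\otimes\bS,
\]
where $L^j$ has degree $j-1$ in the target. Then $C_P$ is the quotient of
$\widetilde C$ by the image of $\h t\otimes\bS$.

Since the $G_i$ commute with $x+e$, the formula
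$Y\mapsto(\langle Y,t^{-1}G_i\rangle)_i$ defines a graded map
\[
\phi:\widetilde C\to\bigoplus_{i=1}^\ell\bS(1-h+m_i).
\]
By (\ref{dec}), $\widetilde C/\m\widetilde C$ has basis $a_1,\dots,a_\ell$, and
the matrix $(\langle a_j,t^{-1}a_i\rangle)$ is invertible. So $\phi$ is a
surjection from a module with $\ell$ generators onto a free module of rank
$\ell$. It is therefore an isomorphism. It sends $\xi t$ to
$((\xi,\grad p_i(x)))_i$. By Theorem \ref{saito}, we obtain an exact sequence
\[
0\to\h\otimes\bS(1-h)\to\bigoplus_{i=1}^\ell\bS(1-h+m_i)\to C_P\to0,
\]
whose first map has determinant $Q$ up to a scalar. Thus $C_P$ is killed by $z$
and $Q$, and it has length one at each $\q_\alpha$. This proves the vanishing
assertion for every $J$. Dualizing over $\bS$, and using Theorem \ref{saito}
again, we find
\begin{equation}\label{extP}
\Ext^2_S(C_P,S)\simeq\Ext^1_{\bS}(C_P,\bS)(1)\simeq
\bigl(\Der\bS/D(\A(\Phi^+))\bigr)(h).
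\end{equation}

Now let $J$ be arbitrary, and let $C'$ be the kernel of $C_P\to C_J$. Put
$R=S/(z,Q)$. On $R$-modules, the functor $\Ext^2_S(-,S)$ is a twist of
$\Hom(-,R)$. So $\Ext^2_S(C_J,S)$ consists of the maps $C_P\to R$ that vanish
on $C'$. The ring $R$ is reduced with minimal primes $\q_\alpha$, so this
vanishing can be tested at those primes.

By Lemma \ref{support}, $C'_{\q_\alpha}$ is zero for $\alpha\in O_J$, and is
all of $(C_P)_{\q_\alpha}$ otherwise. Hence $\Ext^2_S(C_J,S)$ is the submodule
of (\ref{extP}) formed by the classes that become zero at $\q_\alpha$ for every
$\alpha\notin O_J$. The class of $\theta\in\Der\bS$ becomes zero at $\q_\alpha$
exactly when $\alpha$ divides $\theta(\alpha)$. This submodule is therefore
$\E_J(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{shift} and Proposition \ref{ident}, $M\simeq(K_J^0)^*$. Let $N$
be the image of $\Psi_J^0$. The sequence $0\to N\to F_1\to C_J\to0$ and Lemma
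\ref{ext} give
\[
N^*\simeq F_1^*,\qquad\Ext^1_S(N,S)\simeq\E_J(h).
\]
Dualizing $0\to K_J^0\to F_0\to N\to0$, we get the required sequence
\[
0\to F_1^*\to F_0^*\to M\to\E_J(h)\to0 .
\]
Its first map is the transpose of $\Psi_J^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{height}]
Let $J=\{\beta\in P\mid\Ht\beta\le m\}$. Then $\HH_{kh+m}=\Shi^k_{+J}$ and
$\HH_{kh-m-1}=\Shi^k_{-J}$. The heights of $\alpha$ and $z-\alpha$ add up to
$h>2m$, so $O_J=\emptyset$. Thus $F_1^*\to F_0^*$ is a free resolution of $M$.

The minimal generators and relations of $M$ are dual to the kernel and the
cokernel of $\Psi_J^0$ modulo $\m$, that is, of
\[
\pi_J\circ\ad e:L^0\oplus\dots\oplus L^m\to L^1\oplus\dots\oplus L^m .
\]
By (\ref{dec}), the kernel is $L^m\oplus\bigoplus_{0\le j<m}\fa^j$, and the
cokernel is $\bigoplus_{1\le j\le m}\fa^j$. In this range, $\dim\fa^j$ is the
number of $i$ with $m_i=j$. Since $\ad e$ is bijective on $[e,L]$, every
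homogeneous part of $[e,L]$ has dimension $\dim L^0=\ell$. Hence
$\dim L^m=\ell+\dim\fa^m$. The gradings of $F_0$ and $F_1$ now give the stated
resolution.
\end{proof}

\begin{rmk}\label{recover}
Suppose that $J\subseteq\Phi^+$. The dual of $C_J/\m C_J$ is
$\fa\cap L_{-J}\subseteq\fa\cap\n^-$, which is zero by Theorem
\ref{kostant}(1). So $\Psi_J^\kappa$ is surjective, and $K_J^\kappa$ is free
with $f_j-f_{j+1}$ generators of degree $j$. By Proposition \ref{ident},
$\Shi^k_{\pm J}$ is free, and its exponents are $1$ together with
$f_j-f_{j+1}$ copies of $kh\pm j$ for each $j\ge0$. This recovers the freeness
theorems of \cite{Y1,ABCHT,AT} quoted in \S1.
\end{rmk}

\end{document}
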